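\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Menu}{\textnormal{\textsc{Menu}}}
\newcommand{\Leader}{\textnormal{\textsc{LeaderOrMenu}}}
\newcommand{\SF}{\textnormal{\textsc{SmallestFirst}}}
\newcommand{\LF}{\textnormal{\textsc{LargestFirst}}}

\begin{document}

\title{Short Proofs for the Strategic Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the strategic knapsack problem, the items belong to agents who may hide some of them in order to get more of their own value packed. Cembrano, Klimm, and Knaack proved that deterministic strategyproof mechanisms without money can guarantee a $1/3$-fraction of the optimum in general, and the best-possible fraction $1/\phi\approx 0.618$ when values equal sizes, where $\phi$ is the golden ratio. We give short, self-contained proofs of both theorems by using simpler mechanisms. The factor $1/\phi$ is attained by a serial dictatorship preceded by two special cases. For general instances, each agent chooses from a menu determined by the other agents' reports; this argument even yields $1/\phi^2\approx 0.382$ in place of $1/3$. The known randomized guarantees of $1/2$ and $2/3$ follow from the same lemmas.
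\end{abstract}

\maketitle

\section{Introduction}

The operator of a shared resource, such as a computing cluster or a cargo hold, often has to choose among more requests than can be served. When each request has a size and a value, this is a knapsack problem. The operator, however, only sees the requests that users decide to submit, and users care about their own requests rather than about the total value.

As an example, take a machine that is available for ten hours, and let the value of a job be its length. Group~$A$ has jobs of six and seven hours, and Group~$B$ has a job of four hours. The optimal schedule runs the jobs of six and four hours. If Group~$A$ keeps quiet about its shorter job, the optimal schedule runs the seven-hour job instead. Group~$A$ gains one hour and the operator loses three.

A selection rule under which hiding items never pays is called \emph{strategyproof}. Chen, Gravin, and Lu~\cite{CGL} found a randomized rule that is strategyproof in expectation and obtains a constant fraction of the optimum. Feigenbaum and Johnson~\cite{FJ} showed that this fraction is at most $1/\phi$ for deterministic rules and at most $1/(5\phi-7)$ for randomized ones, where $\phi=(1+\sqrt5)/2$. Cembrano, Klimm, and Knaack~\cite{CKK} obtained the first constant deterministic guarantees: $1/3$ in general, and a tight $1/\phi$ for \emph{unit-density} instances, in which values equal sizes. With randomization they reached $1/2$ and $2/3$, respectively. We know of no other proofs of these four guarantees.

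\subsection{Our Contribution and Techniques}

We reprove the theorems of~\cite{CKK} without using any statement from that paper; see Table~\ref{tab:results}. The positive theorems assert that suitable mechanisms exist, and the simplification comes from choosing different mechanisms.

The largest saving is in the tight bound for unit densities. The mechanism of~\cite{CKK} selects a pivot item, restricts the instance to the items that fit with it, and converts the fractional greedy solution of the restricted instance into quotas. Hiding an item can change all three objects, and the analysis controls these changes through a dominance relation between sets and eight lemmas. We use none of these objects. Call an item large if it fills more than a $(1-1/\phi)$-fraction of the knapsack. If one agent can fill a $1/\phi$-fraction alone, we serve that agent. Otherwise, if the two smallest large items fit together, we serve their two owners. In all other cases the agents choose one after another, starting with the owner of the smallest large item. Strategyproofness rests on one invariant: in the last two cases, this owner receives at least the value of this item. The whole argument consists of Lemmas~\ref{lem:sp} and~\ref{lem:serial} and the few lines proving Theorem~\ref{thm:ud-det}, and it is independent of Section~\ref{sec:general}.

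For general densities, we also dispense with fractional solutions and quotas. An agent may take any set of their items that fits together with the other agents' items preceding its last item in the greedy order. This condition does not involve the rest of the agent's report, so strategyproofness is immediate. Combining it with a test for a dominant agent gives the factor $1/\phi^2>1/3$; see Theorem~\ref{thm:gen-det}. As a side remark, we show that the factor cannot exceed $1/2$ in this setting.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lclcl@{}}
\toprule
& \multicolumn{2}{c}{In~\cite{CKK}} & \multicolumn{2}{c}{Here}\\
\cmidrule(lr){2-3}\cmidrule(l){4-5}
& Guarantee & Relies on & Guarantee & Relies on\\
\midrule
General, deterministic & $1/3$ [T.~3.2] & 2.1--2.3, 3.1, 3.3 & $1/\phi^2$ [T.~\ref{thm:gen-det}] & \ref{pro:greedy}, \ref{lem:menu}\\
General, randomized & $1/2$ [T.~3.5] & 2.1--2.3, 3.1 & $1/2$ [T.~\ref{thm:gen-rand}] & \ref{pro:greedy}, \ref{lem:menu}\\
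Unit density, deterministic & $1/\phi$ [T.~4.9] & 2.1--2.3, 4.1--4.8 & $1/\phi$ [T.~\ref{thm:ud-det}] & \ref{lem:sp}, \ref{lem:serial}\\
Unit density, randomized & $2/3$ [T.~4.11] & as above, 4.12--4.14 & $2/3$ [T.~\ref{thm:ud-rand}] & \ref{lem:sp}, \ref{lem:serial}\\
\bottomrule\\
\end{tabular}
\caption{The guarantees, the theorems (T.) stating them, and the auxiliary statements behind each proof, numbered as in the respective paper.}
\label{tab:results}
\end{table}

Several ingredients are borrowed. From~\cite{CKK} we keep the plan of serving a single agent when that agent is valuable enough and of otherwise letting agents optimize over their own items. The parameter $\beta$ with its trade-off between $\beta$ and $(1-\beta)/\beta$, the observation that two large items of one agent may be assumed not to fit together, and the idea of randomizing with a mechanism that favors the largest item are also from there. Classifying sizes by the golden ratio and preferring the smallest item of intermediate size goes back to the online algorithm of Iwama and Taketomi~\cite{IT}. Comparing the best agent with the optimum of the \emph{other} agents is a device from budget-feasible mechanism design~\cite{CGLbudget}. Serial dictatorships~\cite{SS} and menus that an agent cannot influence~\cite{Hammond} are classical.

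\subsection{Further Related Work}

Approximation as a substitute for payments was advocated by Procaccia and Tennenholtz~\cite{PT}, and Dughmi and Ghosh~\cite{DG} applied it to assignment problems in which agents can hide edges. Feigenbaum and Johnson~\cite{FJ} attained the factor $1/\phi$ for general densities when only one agent is strategic. They also studied equilibria of the lottery between the greedy solution and the most valuable item. Recently, Cembrano, Klimm, Knaack, and Merino~\cite{CKKM} gave randomized mechanisms for agents who hide items in $2$-exchange systems and in generalized assignment; for the knapsack problem with arbitrarily many agents, they quote the guarantees of~\cite{CKK}.

\section{Preliminaries}

An instance consists of agents $[n]=\{1,\dots,n\}$ and a finite set of items $E$, partitioned into the sets $E_1,\dots,E_n$ that the agents own. We write $a(i)$ for the owner of item $i$ and $E_{-a}=E\setminus E_a$. We scale the capacity to $1$ and discard items that exceed it, so that item $i$ has a size $s_i\in(0,1]$ and a value $v_i>0$. For $D\subseteq E$, let $s(D)$ and $v(D)$ be its total size and value. The set $D$ is \emph{feasible} if $s(D)\le1$. Let $\OPT(D,c)$ be a most valuable subset of $D$ of size at most $c$, and put $\OPT(D)=\OPT(D,1)$ and $\opt(D)=v(\OPT(D))$. Ties between agents, items, or sets of items are broken by fixed orders that do not depend on the reports.

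A deterministic mechanism $\M$ maps each instance $E$ to a feasible set $\M(E)\subseteq E$, and agent $a$ \emph{receives} the set $\M(E)\cap E_a$. Since $\M(\emptyset)=\emptyset$, we only describe mechanisms on nonempty instances. A \emph{deviation} of $a$ is a set $E'$ with $E_{-a}\subseteq E'\subseteq E$. The mechanism is \emph{strategyproof} if
\[
v(\M(E')\cap E_a)\le v(\M(E)\cap E_a)
\]
for all $E$, all $a$, and all deviations $E'$ of $a$. Note that an agent who receives $\OPT(E_a)$ can never gain by deviating. As in~\cite{CKK}, a randomized mechanism counts as strategyproof if it is drawn from a fixed distribution over deterministic strategyproof mechanisms. A mechanism is \emph{$\alpha$-approximate} if the expected value of its output is at least $\alpha\opt(E)$ for all $E$.

\subsection{Greedy Solution}

The \emph{greedy order} $\prec$ lists the items by nonincreasing density $v_i/s_i$. The \emph{greedy solution} is the longest feasible prefix of $E$ in this order. Let $v_{\max}=\max_{i\in E}v_i$. The following textbook bound is needed only in Section~\ref{sec:general}.

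\begin{proposition}\label{pro:greedy}
The greedy solution $P$ satisfies $v(P)\ge\opt(E)-v_{\max}$.
\end{proposition}

\begin{proof}
We may assume $P\ne E$. Let $j$ be the first item outside $P$, let $d=v_j/s_j$, and let $Q=P\cup\{j\}$. Then $s(Q)>1$, and $v_i-ds_i$ is nonnegative on $Q$ and nonpositive outside $Q$. Hence every feasible set $O$ satisfies
\[
v(O)=d\,s(O)+\sum_{i\in O}(v_i-ds_i)\le d\,s(Q)+\sum_{i\in Q}(v_i-ds_i)=v(P)+v_j.\qedhere
\]
\end{proof}

\section{General Knapsack}\label{sec:general}

Both mechanisms in this section use the same building block. Call a set $S\subseteq E_a$ \emph{admissible} if it is empty or if, for its last item $i$ in the greedy order, the set
\[
S\cup\{j\in E_{-a}\mid j\prec i\}
\]
is feasible. The mechanism \Menu\ gives every agent their most valuable admissible set.

\begin{lemma}\label{lem:menu}
\Menu\ returns a feasible set of value at least $\opt(E)-v_{\max}$ and is strategyproof.
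\end{lemma}

\begin{proof}
Let $i$ be the last item of the output in the greedy order, and let $S$ be the set that its owner receives. All packed items outside $S$ belong to other agents and precede $i$. Since $S$ is admissible, the output is feasible.

The greedy solution $P$ is a feasible prefix, so $P\cap E_a$ is admissible for each agent $a$. The output therefore has value at least $v(P)$, and Proposition~\ref{pro:greedy} gives the bound.

Finally, whether $S\subseteq E_a$ is admissible depends only on $S$ and $E_{-a}$. By hiding items, agent $a$ can thus only lose options.
\end{proof}

\subsection{Deterministic Mechanisms}

\Menu\ can perform poorly only if some item is very valuable, in which case serving a single agent is a good alternative. Algorithm~\ref{alg:leader} decides between these two options.

\begin{algorithm}[ht]
\caption{\Leader}\label{alg:leader}
\begin{enumerate}[label=\arabic*.,leftmargin=2em]
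\item Let the \emph{leader} $\ell$ be the agent maximizing $\opt(E_\ell)$.
\item If $\phi\opt(E_\ell)\ge\opt(E_{-\ell})$, call $\ell$ the \emph{dictator} and return $\OPT(E_\ell)$.
\item Otherwise, return $\Menu(E)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:gen-det}
The deterministic mechanism \Leader\ is strategyproof and $\frac{1}{\phi^2}$-approximate. In particular, it is $\frac13$-approximate.
\end{theorem}

\begin{proof}
A dictator has nothing to gain, so consider a deviation of an agent $a$ who is not the dictator. It weakly decreases $\opt(E_a)$ and $\opt(E_{-b})$ for $b\ne a$, and it leaves $\opt(E_{-a})$ and $\opt(E_b)$ for $b\ne a$ unchanged. Thus $a$ does not become the dictator, and a dictator $b\ne a$ remains the dictator. Either $a$ receives nothing after deviating, or \Menu\ is run both before and after the deviation and Lemma~\ref{lem:menu} applies.

If there is a dictator, then $\opt(E)\le\opt(E_\ell)+\opt(E_{-\ell})\le(1+\phi)\opt(E_\ell)=\phi^2\opt(E_\ell)$. If not, then $v_{\max}\le\opt(E_\ell)<\opt(E)/\phi$, and by Lemma~\ref{lem:menu} the output has value at least $(1-1/\phi)\opt(E)=\opt(E)/\phi^2$.
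\end{proof}

With two agents, the leader is always the dictator and has at least half of the optimal value, which recovers the factor $1/2$ of~\cite[Corollary~3.4]{CKK}. The next observation, which is not used later, limits what is possible with many agents.

\begin{proposition}\label{pro:half}
If a deterministic strategyproof mechanism is $\alpha$-approximate for every number of agents, then $\alpha\le1/2$.
\end{proposition}

\begin{proof}
Assume $\alpha>0$, fix $q\in(0,1)$, and choose $n$ with $q^{n-1}<\alpha$. Give each agent $k\in[n]$ one item $i_k$ of value $q^k$ and size $1-\frac{k}{3n}$. No two of these fit together, so the mechanism packs a single item $i_k$, and $k<n$ by the choice of $n$. Now give agent $k$ a second item of value $q^{k+1}$ and size $\frac{k+1}{3n}$. As the agent could hide it, the mechanism must still pack $i_k$, which fits with no other item. The new item fits with $i_{k+1}$, so $\alpha\le q^k/(2q^{k+1})=1/(2q)$. Let $q\to1$.
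\end{proof}

\subsection{Randomized Mechanisms}

Alternatively, a coin toss can make up for the loss of $v_{\max}$, as in~\cite{FJ,CKK}.

\begin{theorem}\label{thm:gen-rand}
Returning $\Menu(E)$ or the most valuable item, according to a fair coin, is strategyproof and $\frac12$-approximate.
\end{theorem}

\begin{proof}
Returning the most valuable item is strategyproof: its owner has no better item, and no other agent can change the outcome. By Lemma~\ref{lem:menu}, \Menu\ is strategyproof as well, and the values of the two outputs add up to at least $\opt(E)$.
\end{proof}

\section{Unit-Density Knapsack}\label{sec:ud}

From now on $v_i=s_i$ for all items, so a set is feasible exactly if its value is at most $1$, and $\opt(E)\le1$. Fix $\beta\in[1/2,2/3]$; we will use $\beta=1/\phi$ and $\beta=2/3$. An item $i$ is \emph{large} if $v_i>1-\beta$ and \emph{small} otherwise. Thus a small item fits with every set of value at most $\beta$, and a large item has value more than $\beta/2$. An agent $a$ is \emph{strong} if $\opt(E_a)\ge\beta$.

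In the \emph{serial dictatorship led by $b$}, agent $b$ moves first and the other agents follow in the order of their indices. In their turn, agent $a$ receives $\OPT(E_a,c)$, where $c$ is the capacity left by the earlier agents. Our mechanism is Algorithm~\ref{alg:sf}.

\begin{algorithm}[ht]
\caption{\SF\ with parameter $\beta$}\label{alg:sf}
Let $x$ and $y$ be the smallest and the second-smallest large item, as far as they exist.
\begin{enumerate}[label=\arabic*.,leftmargin=2em]
\item If some agent is strong, return $\OPT(E_a)$ for the strong agent $a$ of lowest index.
\item Otherwise, if $x$ and $y$ exist and $v_x+v_y\le1$, return $\{x\}\cup\OPT(E_{a(y)},1-v_x)$.
\item Otherwise, run the serial dictatorship led by $a(x)$, or by agent $1$ if no item is large.
\end{enumerate}
\end{algorithm}

In Step~2, the items $x$ and $y$ have different owners, since $\beta<v_x+v_y\le1$ and no agent is strong. The output of this step thus has value at least $v_x+v_y>\beta$. Step~3 is reached exactly if no agent is strong and no two large items fit together.

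To see why Step~2 is needed, let two agents each own items of sizes $0.5$ and $0.51$. Every serial dictatorship packs only $0.51$, while the optimum is $1$. Step~2 makes the owner of $x$ settle for $x$. Hiding $x$ does not help, because it passes the priority to the owner of $y$.

\begin{lemma}\label{lem:sp}
\SF\ is strategyproof on unit-density instances.
\end{lemma}

\begin{proof}
Let $E'$ be a deviation of agent $a$, and let $x$ and $y$ refer to $E$. We consider the step that handles $E$.

\emph{Step 1.} The selected agent has nothing to gain. No other agent can change the selection, because hiding items makes nobody strong. For the same reason, $E'$ is not handled by Step~1 in the two remaining cases.

\emph{Step 2.} If $x,y\in E'$, then $E'$ is handled by Step~2 with the same two items, and $a$ does not gain. Otherwise $a$ hides one of $x$ and $y$. The other one belongs to a different agent and is the smallest large item of $E'$. In both Steps~2 and~3, the owner of the smallest large item receives at least its value, which here is at least $v_x$. The set $S$ that $a$ receives for $E'$ therefore satisfies
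\[
v(S)\le1-v_x.
\]
If $a$ hides $y$, then $S$ is no better than the set $\OPT(E_a,1-v_x)$ that $a$ receives for $E$. If $a$ hides $x$, then $x\notin S$ and $S\cup\{x\}$ is a feasible subset of $E_a$. As $a$ is not strong, $v(S)<\beta-v_x<v_x$.

\emph{Step 3.} No two large items of $E'$ fit together either, so $E'$ is also handled by Step~3. If $a$ moves first for $E$, then $a$ receives $\OPT(E_a)$. If not, then $a$ cannot hide $x$, so the order of the agents stays the same, and $a$ faces the same remaining capacity with fewer items.
\end{proof}

For the approximation guarantees, it remains to bound the value of a serial dictatorship. Let $\sigma$ be the total value of the small items in $E$.

\begin{lemma}\label{lem:serial}
The output $D$ of a serial dictatorship is an inclusion-maximal feasible set. If no agent is strong and $v(D)<\beta$, then $D$ contains all small items, and $v(D)\ge v_z+\sigma$ for every large item $z$ of the first agent.
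\end{lemma}

\begin{proof}
An unpacked item that fits with $D$ could have been added in its owner's turn, so $D$ is maximal. If $v(D)<\beta$, it follows that $D$ contains all small items. Now start from $\{z\}$ and add the small items of the first agent one at a time. As long as the current set is feasible, its value is below $\beta$ because the agent is not strong, so the next item fits too. The first agent thus receives at least $v_z$ plus the value of their small items, and all other agents receive their small items.
\end{proof}

\subsection{Deterministic Mechanisms}

The golden ratio enters through the equation $1-\beta=\beta^2$, which holds for $\beta=1/\phi$.

\begin{theorem}\label{thm:ud-det}
On unit-density instances, the deterministic mechanism \SF\ with $\beta=1/\phi$ is strategyproof and $\frac1\phi$-approximate.
\end{theorem}

\begin{proof}
Strategyproofness is Lemma~\ref{lem:sp}. Since $\opt(E)\le1$, we may assume that the output $D$ has value below $\beta$, so it comes from Step~3 and Lemma~\ref{lem:serial} applies. If no item is large, then $D=E$. Otherwise $v(D)\ge v_x+\sigma$. A feasible set contains at most one large item, and every item has value below $\beta$ because no agent is strong. Hence $\opt(E)\le\beta+\sigma$ and
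\[
v(D)\ge1-\beta+\sigma=\beta^2+\sigma\ge\beta(\beta+\sigma)\ge\beta\opt(E).\qedhere
\]
\end{proof}

For completeness, we include the matching upper bound. The construction is that of~\cite{FJ,CKK}.

\begin{theorem}\label{thm:ud-det-upper}
On unit-density instances, no deterministic strategyproof mechanism is $\alpha$-approximate with $\alpha>1/\phi$, even for two agents.
\end{theorem}

\begin{proof}
Suppose there is one. Let agent~$1$ own items $i$ and $j$ with $1/\phi=v_j<v_i<\alpha$, and let agent~$2$ own an item $k$ with $v_k=1/\phi^2$. Then $v_j+v_k=1$, and $i$ fits with neither $j$ nor $k$. On $\{i,k\}$ the mechanism must pack $i$, since $v_k/v_i<1/\phi$. By strategyproofness it also packs $i$ on $\{i,j,k\}$, where it obtains $v_i<\alpha$ while the optimum is $1$.
\end{proof}

\subsection{Randomized Mechanisms}

Let $\beta=2/3$, and let $h$ be the largest item of $E$. The mechanism \LF\ performs Step~1 of Algorithm~\ref{alg:sf} if some agent is strong. Otherwise, it runs the serial dictatorship led by $a(h)$.

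\begin{theorem}\label{thm:ud-rand}
On unit-density instances, running \SF\ or \LF\ with $\beta=2/3$, according to a fair coin, is strategyproof and $\frac23$-approximate.
\end{theorem}

\begin{proof}
\SF\ is strategyproof by Lemma~\ref{lem:sp}. For \LF, Step~1 is treated as in that lemma. In the serial dictatorship, $a(h)$ has nothing to gain, and no other agent can change the order or the capacity left for them.

Let $A$ and $B$ be the outputs of \SF\ and \LF. We show that $v(A)+v(B)\ge\frac43\opt(E)$. This is clear if both values are at least $2/3$, so assume they are not. Then no agent is strong.

Suppose that $A$ comes from Step~2. Then $v(A)\ge v_x+v_y>2/3$, so $v(B)<2/3$ and $B$ misses $x$ or $y$. As $B$ is maximal, $v(B)+v_y>1$. Hence $v(A)+v(B)>v_x+1>4/3$.

Suppose that $A$ comes from Step~3. If no item is large, then by Lemma~\ref{lem:serial} each of $A$ and $B$ has value at least $2/3$ or equals $E$, which suffices. Otherwise the lemma shows that both values are at least $\min\{2/3,v_x+\sigma\}$, and by our assumption this minimum is $v_x+\sigma$. Moreover, $v(B)\ge v_h$, and $\opt(E)\le v_h+\sigma$ because no two large items fit together. Therefore
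\[
v(A)+v(B)\ge v_x+\sigma+v_h\ge\tfrac13+\opt(E)\ge\tfrac43\opt(E).\qedhere
\]
\end{proof}

The last remaining bound of~\cite{CKK}, again adapted from~\cite{FJ}, can be checked on their instance with two linear inequalities.

\begin{theorem}\label{thm:ud-rand-upper}
On unit-density instances, no randomized strategyproof mechanism is $\alpha$-approximate with $\alpha>1/(5\phi-7)$.
\end{theorem}

\begin{proof}
Rescale the capacity to $2$. Let agent~$1$ own items of values $\phi$ and $1$, and let agent~$2$ own an item of value $1$. Let $u$ and $w$ be the expected value received by agent~$1$ and the expected total value, and let $u'$ and $w'$ be the same quantities when agent~$1$ hides the item of value $1$. The maximal feasible sets give the value pairs $(\phi,\phi)$ and $(1,2)$ in the first instance, and $(\phi,\phi)$ and $(0,1)$ in the second. Hence
\[
u/\phi^2+w/\phi\le\phi\qquad\text{and}\qquad w'\le1+u'/\phi^2,
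\]
as these inequalities hold for every single outcome. A strategyproof $\alpha$-approximate mechanism has $u'\le u$, $w\ge2\alpha$, and $w'\ge\phi\alpha$. Thus $\alpha(\phi+2/\phi)\le\phi+1$, that is, $\alpha\le1/(5\phi-7)$.
\end{proof}

\section{Discussion}

In our mechanisms, an agent almost always picks their best set under a constraint that they cannot relax. This is why the proofs need not track how a fractional solution reacts to hidden items. Among the two deterministic mechanisms, the only exception is the owner of $x$ in Step~2 of \SF, who is handled by the inequality $\beta-v_x<v_x$.

Two questions remain. Theorem~\ref{thm:gen-det} and Proposition~\ref{pro:half} place the best deterministic guarantee for general densities between $1/\phi^2$ and $1/2$, and we do not know its value. Also, like those of~\cite{CKK}, our deterministic mechanisms solve knapsack problems exactly, so the question raised there about polynomial-time mechanisms is not settled here.

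\begin{thebibliography}{10}

\bibitem{CKK}
J.~Cembrano, M.~Klimm, and M.~Knaack.
Packing a knapsack with items owned by strategic agents.
arXiv:2410.06080, 2024.

\bibitem{CKKM}
J.~Cembrano, M.~Klimm, M.~Knaack, and A.~Merino.
Strategyproof mechanisms without money for 2-exchange systems.
arXiv:2612.01278, 2026.

\bibitem{CGL}
N.~Chen, N.~Gravin, and P.~Lu.
Mechanism design without money via stable matching.
arXiv:1104.2872, 2011.

\bibitem{CGLbudget}
N.~Chen, N.~Gravin, and P.~Lu.
On the approximability of budget feasible mechanisms.
In \emph{Proceedings of SODA}, 2011.

\bibitem{DG}
S.~Dughmi and A.~Ghosh.
Truthful assignment without money.
In \emph{Proceedings of EC}, 2010.

\bibitem{FJ}
I.~Feigenbaum and M.~P. Johnson.
Selfish knapsack.
In \emph{Proceedings of AAAI}, 2017. arXiv:1510.07358.

\bibitem{Hammond}
P.~J. Hammond.
Straightforward individual incentive compatibility in large economies.
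\emph{Review of Economic Studies} 46, 1979.

\bibitem{IT}
K.~Iwama and S.~Taketomi.
Removable online knapsack problems.
In \emph{Proceedings of ICALP}, 2002.

\bibitem{PT}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation} 1, 2013.

\bibitem{SS}
M.~A. Satterthwaite and H.~Sonnenschein.
Strategy-proof allocation mechanisms at differentiable points.
\emph{Review of Economic Studies} 48, 1981.

\end{thebibliography}

\end{document}
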